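# Dynamic Random Utility in Long Panels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dynamic Random Utility Model (DRUM) lets preferences vary freely across people and over time. Its natural axioms are known to be insufficient, and its general axiomatization relies on hypothetical replicas of a period. We show that these axioms become complete in long panels. When observation dates range over an interval, a panel is consistent with DRUM if and only if it is stable and satisfies the static random utility conditions after every history. The distribution of individual paths of stochastic choice rules is then identified. With $T$ discrete periods, the same axioms place a typical $k$-period subpanel within order $k/\sqrt T$ of a single DRUM, and this order is sharp. For pairs of periods, the horizon needed for an approximation at all menus is linear in the number of alternatives. Under randomized menus, the $k/\sqrt T$ bound extends to every nonanticipating model of habit formation.

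## 1. Introduction

When can a panel of choices be explained by utility maximization with changing tastes? The Dynamic Random Utility Model (DRUM) makes this question precise. Each decision maker (DM) maximizes some preference at each date. Preferences may be correlated over time in any way, but they do not depend on the menus that the DM faces.

For one period, the answer is given by the Random Utility Model (RUM) conditions of Block and Marschak (1960) (henceforth, BM), Falmagne (1978), McFadden and Richter (1990), and Kitamura and Stoye (2018) (henceforth, KS). For several periods, two conditions suggest themselves. *Stability* says that the menu at one date does not affect the distribution of choices at the other dates. *Sequential rationality* says that the static conditions hold after every history.

These conditions are not sufficient. Kashaev, Aguiar, Plávala and Gauthier (2023) (henceforth, KAPG) strengthen the second one by multiplying the static inequalities across periods. The resulting *recursive inequalities* suffice only when RUM has a unique representation in all periods but one. With full menu variation, uniqueness fails from four alternatives on. For the general case, KAPG require the data to extend to arbitrarily many hypothetical replicas of the periods.

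Our main result is that the two simple conditions characterize DRUM when dates range over an interval (Theorem 1). It needs no uniqueness, no replicas, and no stationarity or continuity in time. It holds for any closed set of rational choice functions on finitely many menus, including finite choice sets and linear budgets. Any axiomatization of static RUM therefore yields an axiomatization of DRUM in continuous time: impose it after each history and add stability.

We next measure what the two conditions miss with $T$ discrete periods. One DRUM reproduces a typical $k$-period subpanel up to an error of order $k/\sqrt T$. No better order is possible, even under all the recursive inequalities (Theorem 2). With $n$ alternatives, each period is $\varepsilon$-far from DRUM jointly with at most $O(n/\varepsilon^2)$ earlier periods, whatever the horizon and the number of menus. The dependence on $n$ is optimal (Theorem 3).

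These results come from a fact about habits, whose relation to DRUM is left open by KAPG. Let preferences respond in any way to past menus and choices, and let menus be drawn independently over time. Then the distribution of the realized preference path, *treated as if it were exogenous*, nearly reproduces most subpanels of size $o(\sqrt T)$ (Theorem 4).

Finally, a stable continuous-time panel identifies the distribution of individual paths of stochastic choice rules. It is consistent with DRUM exactly when almost every individual is consistent with RUM at almost every date. A cross-section cannot support such a conclusion, because irrational individuals can aggregate to a rational population (Im and Rehbeck, 2021).

**Outline.** Section 2 describes the setup. Section 3 characterizes DRUM in continuous time, and Section 4 treats finite panels. Section 5 studies habit formation. Section 6 connects the results to the Samuelson-Afriat and McFadden-Richter frameworks. Section 7 reviews the literature and Section 8 concludes. Proofs are in Appendix A.

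## 2. Setup

There are finitely many menus $B_j$, $j\in\mathcal J=\{1,\dots,J\}$, each a nonempty compact metric space. A *choice function* is an element $r=(r(j))_{j\in\mathcal J}$ of $\prod_jB_j$. We fix a nonempty closed set $\mathcal R$ of choice functions, the *rational types*.

A *stochastic choice rule* $q$ specifies a distribution $q(\cdot|j)$ on each menu. It is *consistent with RUM* if there is a distribution on $\mathcal R$ under which $r(j)$ has distribution $q(\cdot|j)$ for every $j$.

Let $S$ be a finite set of dates. A *panel* $\rho_S$ assigns to each menu path $\mathbf j\in\mathcal J^S$ a distribution $\rho_S(\cdot|\mathbf j)$ of choices $(x_t)_{t\in S}\in\prod_{t\in S}B_{j_t}$. If $\mu$ is a distribution of type paths $(r_t)$, we write $\rho^\mu_S(\cdot|\mathbf j)$ for the distribution of $(r_t(j_t))_{t\in S}$.

**Definition 1 (DRUM).** The panel $\rho_S$ is consistent with DRUM if $\rho_S=\rho_S^\mu$ for some $\mu$ on $\mathcal R^S$.

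**Definition 2 (Stability).** The panel $\rho_S$ is stable if, for every $S'\subseteq S$, the distribution of the choices at $S'$ depends only on the menus at $S'$. These marginals form the *subpanel* on $S'$.

**Definition 3 (Sequential rationality).** A stable panel is sequentially rational if the following holds for every date $t$, every path of earlier menus, and almost every history of earlier choices. The $J$ conditional distributions of $x_t$, one for each menu at $t$, are consistent with RUM.

DRUM implies both conditions. For the second, use the conditional distribution of $r_t$ given the earlier choices.

### 2.1. Preview of the Results: Two Examples

There are two distinct reasons why the conditions fail to be sufficient in a short panel.

**Example 1 (Popescu and Rohrlich, 1994; Chambers, Masatlioglu and Turansick, 2024).** There are two periods and two disjoint menus, $B_i=\{y_i^+,y_i^-\}$, $i=1,2$. In each period, each sign is chosen with probability $1/2$. The two signs agree unless both menus are $B_2$, in which case they differ.

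This panel is stable. It is sequentially rational because every rule on disjoint menus is consistent with RUM. However, a pair of types follows the pattern on at most three of the four menu paths. The total variation distance to any DRUM, averaged over the four paths, is therefore at least $1/4$.

**Example 2.** There are three alternatives and all binary menus. Each DM tosses a fair coin. At the first date, she follows one of the two cyclic choice functions, as selected by the coin. At the second date, she maximizes one of two opposite orders, as selected by the same coin.

All first-period probabilities equal $1/2$, so the panel is stable and sequentially rational. It is not consistent with DRUM, because first-period choices are cyclic conditional on a second-period choice.

Neither pattern can be widespread in a long panel. In Example 1, today's preference must respond to yesterday's menu, and a preference carries too little information to respond to many menus. In Example 2, a coin that causes cycles at many dates is revealed by the early ones, and sequential rationality then fails at the later ones.

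### 2.2. Finite Abstract Setup

Menus are subsets of a set $X$ with $n$ elements, and $\mathcal R$ consists of the choice functions generated by linear orders. If all subsets are observed, Falmagne's theorem turns sequential rationality into the inequalities

$$\sum_{B'\supseteq B}(-1)^{|B'\setminus B|}\,\rho\big(x_{<t},x\,\big|\,B_{<t},B'\big)\ge0,\qquad x\in B\subseteq X,\tag{1}$$

for all dates $t$ and all earlier menus $B_{<t}$ and choices $x_{<t}$.

Call a vector $h=(h(x,j))$ *valid* if $\sum_jh(r(j),j)\ge0$ for every $r\in\mathcal R$. The *recursive inequalities* require $(\otimes_th^t)\cdot\rho\ge0$ for all valid vectors $h^t$. They include the dynamic BM inequalities of KAPG.

For a stable panel, the recursive inequalities imply sequential rationality. To see this, take the indicator of a menu and a choice at each date before $t$, any valid vector at $t$, and the indicator of a menu at each later date. Then apply the separating hyperplane theorem.

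### 2.3. Demand Setup

Menus are distinct budgets $B_j=\{y\in\mathbb R^K_+:p_j'y=w_j\}$ with positive prices and expenditures. Let $\mathcal R$ be the closed set of choice functions with no cycle of strict revealed preferences $p_j'r(j')<w_j$.

Suppose that intersections of budgets are chosen with probability zero. The relevant types are then exactly those that satisfy the Strong Axiom of Revealed Preference (SARP). Equivalently, they maximize a continuous, strictly concave, monotone utility (Matzkin and Richter, 1991). Sequential rationality says that the patch probabilities pass the KS test conditional on past bundles.[^1]

[^1]: We keep track of bundles because, with several periods, patch probabilities alone do not determine consistency with DRUM, in contrast to Lemma 1 of KAPG. Two nonintersecting budgets consist of one patch each, yet Example 1 can be reproduced with two bundles from each of them.

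## 3. Characterization of DRUM in Continuous Time

Let dates range over $[0,1]$, as when consumers shop at different times. A *continuous-time panel* $\rho$ is a family of panels $\rho_S$, one for each finite $S\subset[0,1]$, that is Borel measurable in the dates.

A property holds for *almost every* $S$ if, for each $k$, it holds for Lebesgue almost every $t_1<\dots<t_k$. When observation dates have a density, the data determine $\rho$ only in this sense. We use the following terms.

- $\rho$ is *stable* if, for almost every $S$, the panel $\rho_S$ is stable and its subpanels are the $\rho_{S'}$, $S'\subseteq S$.
- $\rho$ is *sequentially rational* if $\rho_S$ is sequentially rational for almost every $S$.
- $\rho$ is *consistent with DRUM* if one distribution $\mu$ on $\mathcal R^{[0,1]}$ satisfies $\rho_S=\rho_S^\mu$ for almost every $S$.

A *random path of rules* is a jointly measurable map $(\omega,t)\mapsto q_t(\omega)$ into stochastic choice rules, where $\omega$ indexes DMs. Its *distribution* is that of the $J$ random measures $q_t(dx|j)\,dt$. Thus, paths that agree at almost every date are not distinguished.

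**Theorem 1.** *For a continuous-time panel $\rho$, the following are equivalent:*

*(i) $\rho$ is consistent with DRUM.*

*(ii) $\rho$ is stable and sequentially rational.*

*(iii) There is a random path of rules $q$ such that, almost surely, $q_t$ is consistent with RUM for almost every $t$, and*

$$\rho_S(\cdot|\mathbf j)=\mathbb E\Big[\bigotimes_{t\in S}q_t(\cdot|j_t)\Big]\quad\text{for all }\mathbf j\text{ and almost every }S.\tag{2}$$

*The distribution of $q$ in (2) is unique. Moreover, if these conditions hold and $\rho_S$ is weakly continuous on each set $\{t_1<\dots<t_k\}$, then (i) and (ii) hold for every $S$.*

In the abstract setup with all menus, DRUM is therefore characterized by stability and (1). In the demand setup, it is characterized by stability and the conditional KS test. The recursive inequalities, the Bell-type inequalities behind Example 1, and every level of the KAPG hierarchy follow from these conditions.

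Representation (2) separates two sources of randomness. The path $q(\omega)$ carries all serial dependence. Given the path, the DM draws a preference independently at each date.

It is essential that no single date carry positive weight. Place the first period of Example 2 at a date $\tau$. Repeat its second period at all later dates, and give everyone the same fixed order before $\tau$. The axioms then hold for every $S$, but DRUM fails whenever $S$ contains $\tau$ and a later date.

## 4. Finite Panels

Now let $\rho$ be a stable panel on $\{1,\dots,T\}$. A *design* draws the menus independently across periods, with $j_t\sim\pi_t$. Let $\|\cdot\|$ denote total variation distance, so that $\|P-Q\|=\sup_E|P(E)-Q(E)|$. The error of a DRUM $\mu$ on $k$-period subpanels is

$$e_k(\rho,\mu)=\mathbb E_S\,\mathbb E_{\mathbf j\sim\pi}\big\|\rho_S(\cdot|\mathbf j)-\rho^\mu_S(\cdot|\mathbf j)\big\|,$$

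where $S$ is a uniformly random set of $k$ periods.

Suppose each menu is partitioned into at most $b$ Borel cells. We write $e_k^{\rm cell}$ for the same error when only the cell of each choice is recorded.

**Theorem 2.**

*(i) Let $\rho$ be stable and sequentially rational. For every design there is a $\mu$ such that, for all $k\le T/2$ and all partitions,*

$$e_k(\rho,\mu)\le k\sqrt{\frac{\log|\mathcal R|}{T}},\qquad e_k^{\rm cell}(\rho,\mu)\le k^{3/2}\sqrt{\frac{\log b}{T}}.$$

*(ii) There are absolute constants $n_0$ and $c>0$ with the following property. Consider the abstract setup with all menus and $n\ge n_0$. For all $2\le k\le T$, there are a design and a stable $\rho$ that satisfies the recursive inequalities, such that*

$$e_k(\rho,\mu)\ge c\min\{1,k/\sqrt T\}\quad\text{for every }\mu.$$

For fixed $n\ge n_0$, the worst-case error thus has exact order $\min\{1,k/\sqrt T\}$. Adding the recursive inequalities to sequential rationality does not improve this order. The second bound in (i) depends on neither the number of menus nor the number of types. It is the bound that applies to demand.

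Our constant $n_0$ is large, but the threshold $k\asymp\sqrt T$ already appears with four alternatives. For even $T$, place independent copies of Example 1 on periods $(1,2),(3,4),\dots$, and draw its two menus uniformly. A random $S$ contains none of these pairs with probability

$$\prod_{i<k}\Big(1-\frac{i}{T-i}\Big)_+\le e^{-k(k-1)/(2T)}.$$

Hence $e_k\ge\frac14\big(1-e^{-k(k-1)/(2T)}\big)$ for every $\mu$. In particular, the axioms cannot ensure that the whole discrete panel is close to DRUM.

Theorem 2 averages over menus. An analyst may instead search all menus for a violation. In the abstract setup, define for $s<t$

$$d(s,t)=\min_\mu\ \max_{j,j'}\big\|\rho_{\{s,t\}}(\cdot|j,j')-\rho^\mu_{\{s,t\}}(\cdot|j,j')\big\|.$$

**Theorem 3.** *Consider the abstract setup with $n$ alternatives.*

*(i) There is an absolute constant $C$ such that, for every stable and sequentially rational $\rho$, every $t$, and every $D\subseteq\{1,\dots,t-1\}$,*

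$$\sum_{s\in D}d(s,t)\le C\sqrt{n|D|}.$$

*In particular, at most $C^2n/\varepsilon^2$ periods $s<t$ have $d(s,t)\ge\varepsilon$. The average of $d(s,t)$ over all pairs is $O(\sqrt{n/T})$.*

*(ii) If all menus are observed and $n\ge4(T-1)$, there is a stable $\rho$ that satisfies the recursive inequalities and has $d(s,t)\ge1/4$ for all $s<t$.*

There may be $2^n-1$ menus and $n!$ types. Nevertheless, for any fixed tolerance below $1/4$, a horizon of order $n$ is necessary and sufficient to guarantee that a typical pair of periods is within that tolerance of DRUM. The governing quantity is the Vapnik-Chervonenkis (VC) dimension of rational choice.

## 5. Relationship with Habit Formation

**Definition 4 (HRUM).** A history-dependent random utility model draws $r_t\in\mathcal R$ from a distribution that may depend, measurably, on all earlier types and menus. The DM then receives menu $j_t$ and chooses $r_t(j_t)$.

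HRUM allows habits with unlimited memory, learning from consumption, and effects of alternatives that were offered but not chosen. It includes the consumption dependent model of Turansick (2024).

It also includes dynamic discrete choice and rational addiction (Becker and Murphy, 1988) when the DM knows the design but not the realized future menus. In that case, $r_t$ maximizes flow utility plus continuation value. On budgets, we require this sum to be locally nonsatiated. Perfect foresight of menus is not covered.

**Lemma 1.** *Every stable and sequentially rational panel on $\{1,\dots,T\}$ is generated by an HRUM.*

An HRUM need not be stable. Given a design, let $P_S$ be the joint distribution of the menus and choices at the dates in $S$. Let $P_S^\mu$ be its counterpart under the DRUM $\mu$, with the same design.

**Theorem 4.** *Fix an HRUM and a design, and let $\mu$ be the distribution of $(r_1,\dots,r_T)$ that they induce. Let $S$ be a uniformly random set of $k$ periods.*

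*(i) If $\mathcal R$ is finite, the Kullback-Leibler divergence satisfies*

$$\mathbb E_S\,\mathrm{KL}(P_S\,\|\,P^\mu_S)\le\frac{k(k-1)\log|\mathcal R|}{T-k+1}.$$

*(ii) For any $\mathcal R$, if choices are recorded in at most $b$ cells per menu, then*

$$\mathbb E_S\|P_S-P_S^\mu\|\le k\sqrt{\frac{(k-1)\log b}{2(T-k+1)}}.$$

The rationalizing $\mu$ is explicit. Expose the DM to one random menu path and record her preferences. Then use these preferences to answer a second, independent menu path.

Suppose that $N$ independent DMs are each observed at $k$ random dates. By (i) and Pinsker's inequality, a level-$\alpha$ test of DRUM has power at most

$$\alpha+\sqrt{\frac{Nk(k-1)\log|\mathcal R|}{2(T-k+1)}}$$

against *every* HRUM. For a given sample size, detecting habits in a long panel thus requires dense or deliberately timed observations, or serially dependent menus.

## 6. Relationship with the Samuelson-Afriat and McFadden-Richter Frameworks

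The McFadden-Richter framework tests a population, while the Samuelson-Afriat framework (Afriat, 1967) tests an individual. In continuous time, DRUM is a population test with individual content.

**Proposition 1.** *Every stable continuous-time panel, rational or not, has a representation (2), and the distribution of $q$ is unique. The panel is consistent with DRUM if and only if the identified share*

$$\mathbb E\int_0^1\mathbb 1\big(q_t\text{ is not consistent with RUM}\big)\,dt$$

*is zero.*

Irrational rules $q_t$ therefore cannot offset each other across DMs.

Call $\rho$ *persistent* if a menu offered at nearby dates draws nearby choices. That is, for every $j$,

$$\lim_{h\downarrow0}\frac1h\int_0^{1-h}\!\!\int_0^h\Big[\int\operatorname{dist}(x,x')\,\rho_{\{t,t+u\}}(dx,dx'|j,j)\Big]\,du\,dt=0.$$

**Corollary 1.** *If $\rho$ is stable and persistent, then almost surely $q_t$ is a deterministic choice function $c_t$ for almost every $t$. The distribution of the path $(c_t)$ is identified. The panel is consistent with DRUM if and only if $c_t\in\mathcal R$ almost surely for almost every $t$.*

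In the demand setup, the panel then identifies the time-averaged share of consumers whose demand violates SARP. This holds even though tastes keep changing and each consumer faces only one budget at a time.

## 7. Related Literature

Frick, Iijima and Strzalecki (2019) characterize dynamic random expected utility using lotteries. Their axioms combine history independence with static conditions after each history. Theorem 1 shows that axioms of this form suffice without lotteries once time is continuous.

For finite domains, Li (2021), Chambers, Masatlioglu and Turansick (2024), and KAPG obtain BM-type characterizations under uniqueness. Li also gives a general coherency axiom. The necessity of uniqueness and the replica hierarchy in KAPG rest on Aubrun et al. (2021, 2022). For two DMs with unrestricted choice functions, Kashaev, Plávala and Aguiar (2026) show that one replica per menu suffices. All of these results fix the horizon, whereas we let observed periods take the place of replicas. Turansick (2024) shows that the dynamic BM inequalities and one-sided stability characterize consumption dependent random utility. Lemma 1 is an elementary relative of his theorem.

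The principle that Bell-type correlations cannot be widely shared comes from physics (Masanes, Acín and Gisin, 2006; Christandl and Toner, 2009). Using the chain rule for mutual information to quantify it is due to Brandão and Harrow (2012, 2013), who build on Raghavendra and Tan (2012). Their results include a bound for no-signaling distributions and a quantum de Finetti theorem without symmetry, and they are the closest technical antecedents of Theorem 2(i). Their method conditions on the outcomes of other parties. We instead measure the information that preferences carry about past menus. This uses rationality only given the past, and it applies without stability.

Three other ideas are borrowed. Recording counterfactual responses along a realized history appears in Gill (2003). The Gaussian construction in Theorem 2(ii) is related to macroscopic locality (Navascués and Wunderlich, 2010). The proof of Theorem 3 uses the insight, familiar from transductive online learning, that queries fixed in advance can be handled by VC theory (Cesa-Bianchi and Shamir, 2013).

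With a single menu, (2) is a conditional independence representation of the kind studied by Hammond and Sun (2008) and Campbell et al. (2023). With several menus, the choices at different menus are not given on a common probability space, and constructing one is part of the problem. De Paula and Tamer (2026) study what repeated choices reveal about individual choice probabilities that are constant over time.

## 8. Conclusion

Stability and static rationality after every history characterize DRUM in continuous time. In discrete time, they characterize it on typical subpanels up to an error whose order we have determined. Violations of DRUM that survive these axioms involve either special sets of dates or at least on the order of $\sqrt T$ dates at once.

We have not described the facets of DRUM for a fixed short horizon. The optimal dependence on $\varepsilon$ in Theorem 3, and statistical inference for the axioms, remain open.

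## A. Proofs

We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information, with natural logarithms.

### A.1. Proof of Lemma 1

The map from distributions on $\mathcal R$ to their $J$ marginals is continuous. A continuous surjection between compact metric spaces has a Borel right inverse (Federer and Morse, 1943). Hence there is a Borel map $q\mapsto\nu[q]$ that assigns a representing distribution to every rule consistent with RUM. For other rules, let $\nu[q]$ be a fixed distribution on $\mathcal R$.

By stability, the distribution of $(x_1,\dots,x_t)$ depends only on $(j_1,\dots,j_t)$, and its marginal on $x_{<t}$ does not depend on $j_t$. Let $q_t(j_{<t},x_{<t})$ be the rule formed by the regular conditional distributions of $x_t$. Draw $r_t$ from $\nu[q_t(j_{<t},x_{<t})]$, where $x_s=r_s(j_s)$.

By sequential rationality, $r_t(j_t)$ has the required conditional distribution after almost every history. Induction on $t$ completes the proof. ∎

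### A.2. Proof of Theorem 4

Let $F_s=(r_1,j_1,\dots,r_{s-1},j_{s-1},r_s)$ for $s\le T$, and let $F_{T+1}=(F_T,j_T)$. Under the design, $j_s$ is independent of $F_s$.

Let $V$ be independent of $F_{T+1}$, and let $W$ be a function of $(V,F_{T+1})$ with finitely many values. Then

$$\mathsf I(j_s;W,V,F_s)=\mathsf H(W|V,F_s)-\mathsf H(W|V,F_s,j_s)\le\mathsf H(W|V,F_s)-\mathsf H(W|V,F_{s+1}).$$

Summing over $s$ gives

$$\sum_{s=1}^T\mathsf I(j_s;W,V,F_s)\le\mathsf H(W).\tag{3}$$

We also use a counting fact. If $s$ is uniform in $S$, then $U=S\setminus\{s\}$ is a uniform set of $k-1$ periods. Given $U$, the period $s$ is uniform on the other $T-k+1$ periods.

**Part (i).** The distributions $P_S$ and $P^\mu_S$ are images, under the same map, of the joint distribution of $(j_S,r_S)$ and of the product of its marginals. By data processing and the chain rule,

$$\mathrm{KL}(P_S\|P_S^\mu)\le\mathsf I(j_S;r_S)=\sum_{s\in S}\mathsf I\big(j_s;r_S\,\big|\,(j_u)_{u\in S,\,u<s}\big)\le\sum_{s\in S}\mathsf I(j_s;r_{S\setminus\{s\}},F_s).$$

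The last step holds because $F_s$ contains $r_s$ and all earlier menus.

For each $U$, apply (3) with $W=r_U$ and constant $V$. Since $\mathsf H(r_U)\le(k-1)\log|\mathcal R|$, the counting fact gives (i).

**Part (ii).** Let $\mathbf j'$ be a menu path drawn from the design independently of $F_{T+1}$. Let $Z_t$ consist of $j_t$ and the cell of $r_t(j_t)$. Define $Z_t'$ in the same way from $j_t'$. Then $(Z_t)_{t\in S}\sim P_S$ and $(Z'_t)_{t\in S}\sim P^\mu_S$.

For a set $U$, let $W_U$ list the cells of $r_t(j_t')$ for $t\in U$, and put

$$a(s,U)=\mathsf I(j_s;W_U,j'_U,F_s).$$

By (3), $\sum_sa(s,U)\le|U|\log b$.

Pass from $(Z_t)_{t\in S}$ to $(Z_t')_{t\in S}$ by replacing one coordinate at a time, starting with the last. The step at $s$ compares

$$\big((Z_t)_{t<s},\,Z_s,\,(Z'_t)_{t>s}\big)\quad\text{with}\quad\big((Z_t)_{t<s},\,Z'_s,\,(Z'_t)_{t>s}\big),\qquad t\in S.$$

Let $U=S\setminus\{s\}$ and $Y=(W_U,j_U',F_s)$. The two vectors are the same function of $(j_s,Y)$ and of $(j_s',Y)$, respectively.

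The menu $j'_s$ is independent of $Y$ and has the same distribution as $j_s$. By Pinsker's inequality, this step changes the distribution by at most $\sqrt{a(s,U)/2}$. Sum over $s\in S$, and use Jensen's inequality and the counting fact. ∎

### A.3. Proof of Theorem 2(i)

Generate $\rho$ by an HRUM using Lemma 1, and take $\mu$ from Theorem 4. This $\mu$ depends on neither $k$ nor the partition.

By stability, the conditional distribution of choices under $P_S$, given the menus at $S$, is $\rho_S(\cdot|\mathbf j)$. Thus $e_k(\rho,\mu)=\mathbb E_S\|P_S-P^\mu_S\|$, and likewise for cells.

The bounds follow from Theorem 4, Pinsker's and Jensen's inequalities, and $T-k+1>T/2$. The first bound is vacuous if $\mathcal R$ is infinite. ∎

### A.4. Proof of Theorem 1

**(i) implies (ii).** By Fubini's theorem, for almost every $S$ we have $\rho_{S'}=\rho^\mu_{S'}$ for all $S'\subseteq S$. Both axioms follow.

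**(ii) implies (iii).** Fix a countable dense subset of $C([0,1]\times B_j)$ for each $j$. Given menus $j_1,\dots,j_k$ and functions $g_1,\dots,g_k$ from the corresponding subsets, define for distinct dates

$$\Phi(t_1,\dots,t_k)=\int\prod_{i=1}^kg_i(t_i,x_{t_i})\,d\rho_{\{t_1,\dots,t_k\}},$$

where menu $j_i$ is offered at date $t_i$. There are countably many such functions $\Phi$, and each is bounded and Borel.

*Step 1: dates.* Draw $\tau_1,\tau_2,\dots$ independently and uniformly from $[0,1]$. With probability one, the following statements hold.

- The dates are distinct, and their empirical distribution converges weakly to the uniform one.
- Every finite set $S$ of these dates has a stable and sequentially rational $\rho_S$, with subpanels $\rho_{S'}$.
- For every $\Phi$, the average of $\Phi(\tau_{a_1},\dots,\tau_{a_k})$ over distinct indices $a_i\le T$ converges to $\int_{[0,1]^k}\Phi$.

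The last statement is the strong law for U-statistics, applied to the symmetrization of $\Phi$. Fix a sequence of dates with these properties.

*Step 2: a limit.* Apply Theorem 2(i), with the uniform design, to the panel on $\{\tau_1,\dots,\tau_T\}$ in chronological order. This gives random types $r^T_a$ for the dates $\tau_a$. Form the random measure

$$\Lambda_T=\frac1T\sum_{a=1}^T\delta_{(\tau_a,\,r_a^T)}.$$

The probability measures on $[0,1]\times\mathcal R$ form a compact metric space. Hence a subsequence of $\Lambda_T$ converges in distribution to some $\Lambda$, whose first marginal is almost surely uniform.

Disintegrating $\mathbb P(d\omega)\Lambda(\omega;dt,dr)$ gives a jointly measurable kernel $\nu_t(\omega)$ with $\Lambda=\nu_t(dr)\,dt$. Let $q_t(\cdot|j)$ be the distribution of $r(j)$ under $\nu_t$. Each $q_t$ is consistent with RUM.

*Step 3: moments.* Fix $\Phi$. Up to $O(1/T)$, the quantity

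$$\mathbb E\prod_{i=1}^k\int g_i(t,r(j_i))\,d\Lambda_T$$

is the average, over distinct indices, of $\mathbb E\prod_ig_i\big(\tau_{a_i},r^T_{a_i}(j_i)\big)$.

Given $\eta>0$, partition each menu into finitely many cells, say at most $b$, on which the relevant functions $g_i(t,\cdot)$ vary by at most $\eta$, uniformly in $t$. Every menu path on $k$ dates has probability $J^{-k}$ under the design. By Theorem 2(i), the average above differs from the average of $\Phi$ by

$$O(\eta)+O\big(\sqrt{(\log b)/T}\big).$$

The implied constants depend only on $k$, $J$ and the $g_i$. Let $T\to\infty$ along the subsequence, and then let $\eta\to0$. We obtain

$$\mathbb E\prod_{i=1}^k\int_0^1\!\!\int g_i(t,x)\,q_t(dx|j_i)\,dt=\int_{[0,1]^k}\Phi.\tag{4}$$

Products of the $g_i$ determine measures on $\prod_i([0,1]\times B_{j_i})$. So the two sides of (2), integrated against Lebesgue measure on the dates, define the same measure. Uniqueness of disintegration gives (2).

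**(iii) implies (i).** With $\nu[\cdot]$ from Section A.1, set

$$\mu=\mathbb E\Big[\bigotimes_{t\in[0,1]}\nu[q_t]\Big]$$

on the product $\sigma$-field. For almost every $t$, the rule $q_t$ is almost surely consistent with RUM. Hence (2) gives $\rho_S=\rho_S^\mu$ for almost every $S$.

**Uniqueness.** Any $q$ that satisfies (2) satisfies (4). The $J$ measures $q_t(dx|j)\,dt$ range over a compact metric space. Polynomials in their integrals against the chosen functions $g$ form an algebra that separates points and contains the constants. By the Stone-Weierstrass theorem, (4) determines the distribution of $q$.

**Continuity.** The $k$-period panels consistent with DRUM form a weakly compact set. Since sets of full measure are dense, every $\rho_S$ is consistent with DRUM. By continuity, its subpanels are the $\rho_{S'}$.

Let $M_S$ be the set of Radon probability measures on the compact space $\mathcal R^{[0,1]}$ that generate $\rho_S$. Each $M_S$ is nonempty and weak-\* closed, and $M_{S\cup S'}\subseteq M_S\cap M_{S'}$. By compactness, some $\mu$ lies in every $M_S$. This gives (i), and hence (ii), for every $S$. ∎

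### A.5. Proofs of Proposition 1 and Corollary 1

Apply Theorem 1 with $\mathcal R$ replaced by $\prod_jB_j$. Every rule is then represented by a product measure, so sequential rationality is automatic. This gives existence and uniqueness of $q$. Theorem 1(iii), for the original $\mathcal R$, gives the rest of Proposition 1.

For the corollary, let $f$ be continuous on $B_j$, and let $v_t$ be its variance under $q_t(\cdot|j)$. By (2), for almost every $(t,u)$,

$$\int\big(f(x)-f(x')\big)^2\,\rho_{\{t,t+u\}}(dx,dx'|j,j)\ge\mathbb Ev_t.$$

For every $\eta>0$, we have $(f(x)-f(x'))^2\le\eta+C_\eta\operatorname{dist}(x,x')$ for some constant $C_\eta$. Persistence therefore implies $\int_0^1\mathbb Ev_t\,dt=0$.

Using a countable dense set of functions $f$, we conclude that $q_t(\cdot|j)$ is almost surely a point mass for almost every $t$. A tuple of point masses is consistent with RUM exactly when it corresponds to an element of $\mathcal R$. ∎

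### A.6. An Embedding Lemma

A *box* with $m$ inputs is a stable panel with menus indexed by $i=1,\dots,m$, each having outcomes $\pm1$.

**Lemma 2.** *Let $n\ge2m$. Every box extends from $m$ disjoint binary menus to a stable panel on all menus that satisfies the recursive inequalities.*

*Proof.* Take disjoint pairs $\{y_i^+,y_i^-\}$. For $z\in\{\pm1\}^m$, let $r_z$ be the order that ranks the pairs by their index and ranks $y_i^{z_i}$ first within pair $i$. The remaining alternatives come last, in a fixed order.

The choice $r_z(j)$ depends on at most one coordinate of $z$. Call that coordinate $i(j)$, and set $i(j)=1$ if there is none. On a menu path $\mathbf j$, feed the inputs $i(j_t)$ to the box and translate its outcomes into choices. This panel is stable and agrees with the box on the pairs.

For a valid $h$, group the menus by $i(j)$ to write

$$\sum_jh(r_z(j),j)=\sum_ih_i(z_i).$$

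Then

$$(\otimes_th^t)\cdot\rho=\sum_{\mathbf i,\mathbf z}\operatorname{box}(\mathbf z|\mathbf i)\prod_th^t_{i_t}(z_t).$$

Validity gives $\sum_i\min h_i\ge0$. We can therefore add constants that sum to zero so that every $h_i$ becomes nonnegative. By stability, this does not change the last display. Hence the display is nonnegative. ∎

### A.7. Proof of Theorem 2(ii)

We construct a box with $m$ inputs, where $m$ is an absolute constant, and extend it by Lemma 2. We take $n_0=2m$, and the design is uniform on the $m$ pairs.

Marginalization does not increase total variation, so $e_k$ is nondecreasing in $k$. It therefore suffices to treat $2\le k\le2\sqrt T$. For larger $k$, use the box constructed for $\lfloor2\sqrt T\rfloor$.

For $s<t$ and inputs $i,i'$, draw independent fair signs $M_{st}(i,i')$. There are $N=m^2T(T-1)/2$ of them. For an input path $\mathbf i$, let $M(\mathbf i)$ be the symmetric $T\times T$ matrix with zero diagonal and entries $M_{st}(i_s,i_t)$. Put $\sigma^2=k(k-1)/2$ and

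$$Q_{S,\mathbf i}(z)=\frac1\sigma\sum_{s<t,\ s,t\in S}M_{st}(i_s,i_t)\,z_sz_t,\qquad\varphi(u)=\max\{-1,\min\{1,u/18\}\}.$$

For a deterministic response array $w\in\{\pm1\}^{T\times m}$, let

$$G(w)=\mathbb E_{S,\mathbf i}\,\varphi\Big(Q_{S,\mathbf i}\big((w_{t,i_t})_t\big)\Big).$$

*Step 1: the signs.* We claim that some realization of the signs satisfies

$$\max_{\mathbf i}\|M(\mathbf i)\|_{\rm op}\le6\sqrt{T\log(9m)},\qquad\max_w|G(w)|\le\frac{\sigma}{4\sqrt{mT}}.\tag{5}$$

For a unit vector $v$, Hoeffding's inequality gives $\mathbb P(|v'M(\mathbf i)v|>u)\le2e^{-u^2/4}$. The unit sphere has a $1/4$-net with at most $9^T$ points. The operator norm is at most twice the maximum of $|v'M(\mathbf i)v|$ over this net.

Take $u=3\sqrt{T\log(9m)}$ and a union bound over the net and the $m^T$ input paths. The first inequality in (5) fails with probability less than $1/2$.

Since $\varphi$ is odd, $G(w)$ has mean zero over the signs. A given sign enters $Q_{S,\mathbf i}$ with probability $\sigma^2/N$. Flipping it therefore changes $G(w)$ by at most

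$$\frac1{18}\cdot\frac2\sigma\cdot\frac{\sigma^2}N=\frac{\sigma}{9N}.$$

McDiarmid's inequality gives

$$\mathbb P\Big(|G(w)|>\frac{\sigma}{4\sqrt{mT}}\Big)\le2\exp\Big(-\frac{162N}{16mT}\Big)\le2e^{-5mT/2}.$$

There are $2^{mT}$ arrays, so the second inequality in (5) also fails with probability less than $1/2$. Fix signs that satisfy (5).

*Step 2: the box.* Let $\theta=1/\big(400\sqrt{T\log(9m)}\big)$. On input path $\mathbf i$, draw a centered Gaussian vector $g$ with covariance $I+\theta M(\mathbf i)$, which is positive definite by (5). Output $z_t=\operatorname{sign}(g_t)$.

The covariance on any set of periods depends only on the inputs in those periods. Hence the box is stable.

*Step 3: the mean of $\varphi(Q)$.* Fix $S$ and $\mathbf i$, and write $Q=Q_{S,\mathbf i}$. Put $\eta=\theta\sigma$, so that $\eta\le1/240$. Let $\mathbb E_0$ refer to a standard Gaussian vector on $S$. Let $L$ be the density of the Gaussian vector from Step 2, restricted to $S$, relative to the standard one.

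The eigenvalues $\lambda_a$ of the $S\times S$ block of $\theta M(\mathbf i)$ satisfy $\sum_a\lambda_a^2=2\eta^2$. Therefore

$$\mathbb E_0L^2=\prod_a(1-\lambda_a^2)^{-1/2}\le e^{\eta^2+2\eta^4}\le1+\eta^2+5\eta^4.$$

The function $\ell=\eta Q(g)$ satisfies $\mathbb E_0\ell=0$ and $\mathbb E_0\ell^2=\mathbb E_0[L\ell]=\eta^2$. Thus

$$\mathbb E_0(L-1-\ell)^2=\mathbb E_0L^2-1-\eta^2\le5\eta^4.$$

Also $\mathbb E_0[\ell\,|\,z]=(2/\pi)\eta Q(z)$.

Under uniform signs, $\mathbb E_0Q(z)^2=1$. Bonami's lemma states that $\mathbb Ef^4\le9^d(\mathbb Ef^2)^2$ for a polynomial $f$ of degree $d$ in uniform signs (O'Donnell, 2014, Chapter 9). Hence $\mathbb E_0Q(z)^4\le81$. Since $u\varphi(u)\ge u^2/18-u^4/18^3$, we get

$$\mathbb E_0\big[Q(z)\varphi(Q(z))\big]\ge\frac1{24}.$$

Combining these facts with $|\varphi|\le1$ yields

$$\mathbb E_{\rm box}\,\varphi(Q(z))\ge\mathbb E_0\,\varphi(Q(z))+\frac{\eta}{12\pi}-3\eta^2\ge\mathbb E_0\,\varphi(Q(z))+\frac\eta{80}.$$

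*Step 4: comparison.* Average over $S$ and $\mathbf i$. The mean of $\varphi(Q)$ under $\mathbb E_0$ is then an average of values $G(w)$, and so is its mean under any DRUM. By (5), the mean under the box exceeds the mean under any DRUM by at least

$$\frac\eta{80}-\frac{\sigma}{2\sqrt{mT}}=\frac\sigma{\sqrt T}\left[\frac1{32000\sqrt{\log(9m)}}-\frac1{2\sqrt m}\right].$$

Fix $m$ so large that the bracket equals some $c_0>0$. Since $|\varphi|\le1$ and $\sigma\ge k/2$, we conclude that $e_k(\rho,\mu)\ge c_0k/(4\sqrt T)$ for every $\mu$. ∎

### A.8. Proof of Theorem 3

We use two published results.

- **Haussler (1995).** Consider indicator functions from a class of VC dimension at most $n$. Under any probability measure, at most $e(n+1)(2e/\alpha)^n$ of them can pairwise disagree with probability at least $\alpha\in(0,1]$.
- **Dudley's inequality** (Vershynin, 2018, Section 8.1). Let $(Y_r)$ be a finite centered family with $\mathbb P(|Y_r-Y_{r'}|>u)\le2\exp\big(-u^2/(2\Delta(r,r')^2)\big)$ for a pseudometric $\Delta$. Then $\mathbb E\max_rY_r\le C_0\int_0^\infty\sqrt{\log\mathcal N(\Delta,u)}\,du$, where $\mathcal N$ is the covering number and $C_0$ is an absolute constant.

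**Part (i).**

*Step 1: duality.* A *test* is a triple $w=(j,j',E)$ with $E\subseteq B_j\times B_{j'}$. Let

$$f(w;r,r')=\mathbb 1\big((r(j),r'(j'))\in E\big).$$

By the minimax theorem, for each $s\in D$ there is a distribution $\lambda_s$ on tests such that

$$d(s,t)=\mathbb E_{\lambda_s}\rho_{\{s,t\}}(E|j,j')-\max_{r,r'}\mathbb E_{\lambda_s}f(w;r,r').$$

*Step 2: symmetrization.* For each $s\in D$, independently draw two tests $w_s^+,w_s^-$ from $\lambda_s$ and a fair sign $\epsilon_s$. Run the HRUM of Lemma 1. In each period $s\in D$, offer the first menu of $w_s^{\epsilon_s}$. In the other periods, offer menu $1$.

Condition on the tests and signs, and let $j$ be the menu offered at $s$. For every $j'$, the pair $(r_s(j),r_t(j'))$ has distribution $\rho_{\{s,t\}}(\cdot|j,j')$. This follows from stability and the fact that $r_t$ is drawn before the menu at $t$. Hence

$$\mathbb Ef(w_s^{\epsilon_s};r_s,r_t)=\mathbb E_{\lambda_s}\rho_{\{s,t\}}(E|j,j').$$

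The unused test $w_s^{-\epsilon_s}$ has distribution $\lambda_s$ and is independent of $(r_s,r_t)$. Hence

$$\mathbb Ef(w_s^{-\epsilon_s};r_s,r_t)\le\max_{r,r'}\mathbb E_{\lambda_s}f(w;r,r').$$

It follows that

$$\sum_{s\in D}d(s,t)\le\mathbb EY_{r_t}\le\mathbb E\max_{r\in\mathcal R}Y_r,\qquad Y_r=\sum_{s\in D}\epsilon_s\big[f(w_s^+;r_s,r)-f(w_s^-;r_s,r)\big].$$

*Step 3: increments.* Now condition on the tests only. The sign $\epsilon_s$ is independent of the earlier signs and of $r_1,\dots,r_s$. Thus each $Y_r$ is a sum of martingale differences.

The tests specify a list of $2|D|$ second menus. Let $\delta(r,r')$ be the fraction of them on which $r$ and $r'$ choose differently. The $s$-th term of $Y_r-Y_{r'}$ is bounded in absolute value by the number of such disagreements among the two tests for $s$. These bounds are nonrandom, and their squares sum to at most $4|D|\,\delta(r,r')$. By Azuma's inequality, the hypothesis of Dudley's inequality holds with $\Delta=2\sqrt{|D|\,\delta}$.

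*Step 4: covering numbers.* Associate with each order $r$ the indicator $(B,A)\mapsto\mathbb 1(r\text{ chooses an element of }A\text{ from }B)$, where $A\subseteq X$. Let $u_r(x)\in\{1,\dots,n\}$ be the rank of $x$, with better alternatives receiving higher numbers. The indicator equals one exactly when

$$\sum_{x\in B}2^{u_r(x)}\big(2\cdot\mathbb 1(x\in A)-1\big)>0.$$

These are homogeneous halfspaces in $\mathbb R^n$, so the class has VC dimension at most $n$.

Draw $B$ uniformly from the list of second menus and $A$ uniformly from the subsets of $X$. The indicators of $r$ and $r'$ then disagree with probability $\delta(r,r')/2$. Haussler's bound gives

$$\mathcal N(\sqrt\delta,u)\le e(n+1)(4e/u^2)^n,\qquad0<u\le1.$$

Dudley's inequality now yields $\mathbb E\max_rY_r\le C\sqrt{n|D|}$.

For the two consequences, take $D=\{s<t:d(s,t)\ge\varepsilon\}$ and $D=\{1,\dots,t-1\}$, respectively.

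**Part (ii).** Give each pair of periods its own independent copy of Example 1. Each period has $2(T-1)$ inputs. An input names a partner period and one of the two menus of the copy shared with that partner. The output is the sign chosen in that copy. Any side of a copy that is not named receives menu $1$, and its outcome is discarded.

Each copy is stable, so the resulting box is stable. Extend it by Lemma 2. Every pair of periods reproduces Example 1 on four of its menu paths, so $d(s,t)\ge1/4$. ∎
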